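\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\R}{\mathbf{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of symmetry for fractional elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fazly and Sire that bounded $H$-monotone solutions of
$$(-\Delta)^{\mathbf s}\mathbf u=\nabla H(\mathbf u)\ \ \text{in}\ \ \R^n$$
have one-dimensional components when $n\le 3$ and $1/2\le s_i<1$. Apart from regularity, only the linearized system is used. Two integrations by parts reverse the usual Caccioppoli inequality, and the two inequalities together give the energy estimate. No limit profiles, two-dimensional classification, sliding or minimality are needed.
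\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this note is the one-dimensional symmetry of monotone solutions of the nonlocal gradient system
\begin{equation}\label{main}
(-\Delta)^{s_i}u_i=H_i(\mathbf u)\ \ \text{in}\ \ \R^n,\qquad i=1,\dots,m.
\end{equation}
Here $(-\Delta)^s$ has Fourier symbol $|\xi|^{2s}$, the orders $s_i\in(0,1)$ may differ, and $H_i$, $H_{ij}$ denote the partial derivatives of $H\in C^2(\R^m)$. The extension of Caffarelli-Silvestre \cite{cafS} turns \eqref{main} into the local problem
\begin{equation}\label{emain}
\left\{\begin{array}{rcll}
\div(y^{a_i}\nabla v_i)&=&0&\text{in}\ \ \R^{n+1}_+=\{(x,y):x\in\R^n,\ y>0\},\\
-\lim_{y\to0}y^{a_i}\partial_yv_i&=&d_{s_i}H_i(\mathbf v)&\text{on}\ \ \partial\R^{n+1}_+,
\end{array}\right.
\end{equation}
where $a_i=1-2s_i$, $d_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$ and $\mathbf u=\mathbf v(\cdot,0)$. Solutions of \eqref{emain} are understood in the usual weak sense, with $v_i\in H^1_{loc}(\overline{\R^{n+1}_+},y^{a_i})$.

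The question goes back to De Giorgi's conjecture for the Allen-Cahn equation, proved by Ghoussoub-Gui \cite{GG} for $n=2$ and by Ambrosio-Cabr\'e \cite{AC} for $n=3$. Alberti-Ambrosio-Cabr\'e \cite{AAC} extended the latter result to all nonlinearities. For one fractional equation, the case $n=2$ is due to Cabr\'e and Sol\`a-Morales \cite{CSM}, Cabr\'e-Sire \cite{CS2} and Sire-Valdinoci \cite{SV}, and the case $n=3$, $s\ge1/2$ to Cabr\'e-Cinti \cite{CC1,CC2}. A recent preprint \cite{eight} announces the case $n=8$, $s\ge 1/2$ for the nonlinearity $u-u^3$. Systems were treated by Fazly-Ghoussoub \cite{FG} for the Laplacian, by Dipierro-Pinamonti \cite{DP} for \eqref{main} with $n=m=2$, and by Fazly-Sire \cite{FS} for \eqref{main} with $n\le3$. The relevant notion of monotonicity comes from \cite{FG}.

\begin{dfn}
A bounded solution $\mathbf v$ of \eqref{emain}, with trace $\mathbf u$, is \emph{$H$-monotone} if at every point of $\R^n$
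\begin{equation}\label{mono}
\partial_nu_i\neq0\ \ \text{for all } i,\qquad H_{ij}(\mathbf u)\,\partial_nu_i\,\partial_nu_j\ge0\ \ \text{for all } i<j.
\end{equation}
\end{dfn}

\begin{notation}\label{not}
We write $s_*=\min_is_i$, $s^*=\max_is_i$ and $K_R=(-R,R)^3\times(0,R)$. The gradient $\nabla$ acts on all the variables $(x,y)$. The Poisson kernel, normalized to have unit integral in $x$, is
$$P_s(x,y)=c_{n,s}\,y^{2s}(|x|^2+y^2)^{-(n+2s)/2}.$$
We call $v$ an \emph{increasing $s$-extension} if $v(\cdot,y)=P_s(\cdot,y)*u$, where $u\in C^1(\R^3)$ is bounded, has bounded gradient and satisfies $\partial_3u>0$. For such a function we set $a=1-2s$ and
$$\phi=\partial_3v>0,\qquad\psi=\partial_1v,\qquad\sigma=\frac\psi\phi,\qquad
D_v(R)=\int_{K_R}y^a\psi^2,\qquad Q_v(R)=\int_{K_R}y^a\phi^2|\nabla\sigma|^2 .$$
\end{notation}

\subsection{Main results}
Our purpose is to give a simple proof of the following result, which is Theorem 1.1 of \cite{FS}.

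\begin{thm}\label{thsym}
Let $n\le3$ and $1/2\le s_*\le s^*<1$. If $\mathbf v$ is a bounded $H$-monotone solution of \eqref{emain}, then for each $i$ there are $\Gamma_i\in\mathbf S^{n-1}$ and $v_i^*:\R\times\R^+\to\R$ with
$$v_i(x,y)=v_i^*(\Gamma_i\cdot x,y)\ \ \text{in}\ \ \R^{n+1}_+.$$
\end{thm}

\begin{rem}
In \cite{FS} it is also assumed that $H\in C^{2,\gamma}$ and that the system is orientable. We use only $H\in C^2$ and \eqref{mono}. In particular, no sign is imposed on $H_{ij}$ outside the range of $\mathbf u$.
\end{rem}

As is well known, the difficulty is to prove that $D_{v_i}(R)\le CR^2\log R$ when $n=3$. The route of \cite{FS} passes through a stability inequality, a geometric Poincar\'e inequality and the symmetry of stable solutions in the plane. This is applied to the limit of $\mathbf v$ as $x_3\to\infty$, whose energy is then compared with that of $\mathbf v$ by sliding. To control the potential energy, one must also know that $H$ tends to $\sup H(\mathbf u)$ at the ends of the limit profile, a point left implicit in \cite{FS}. For one equation, Cabr\'e-Cinti \cite{CC2} handle the potential by means of a minimality property and the theory of one-dimensional layers. We replace all these steps by the next estimate, which concerns a single function and involves no nonlinearity.

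\begin{thm}\label{threv}
Let $1/2\le s<1$ and let $v$ be an increasing $s$-extension. There is a constant $C$ such that, for all $R\ge3$ and $L\ge R^{2s}\log R$,
\begin{equation}\label{rev}
\frac{D_v(R)}{R^2\log R}\le C+C\left(\frac{Q_v(4L)}{\log R}\right)^{1/2}.
\end{equation}
\end{thm}

For solutions of \eqref{emain}, the Caccioppoli inequality bounds $Q$ in terms of $D$. Thus the normalized energy at scale $R$ is controlled by the square root of the normalized energy at scale $R^p$, for any $p>2s^*$. Since we may take $p<2$, it must be bounded. Nonlocality is essential here, and the argument does not cover the Laplacian.

Several ingredients are borrowed. The quotient $\sigma$ and its Caccioppoli inequality (Lemma \ref{lemcac}) come from Berestycki-Caffarelli-Nirenberg \cite{BCN} and \cite{GG,AC}, and for systems from \cite{FG,FS}. That the growth $R^2\log R$ suffices to conclude is due to Karp \cite{K} and Moschini \cite{M}. Lemma \ref{lembv} is a variant of the $BV$ estimates for stable objects of Cinti-Serra-Valdinoci \cite{CSV} and Cabr\'e-Cinti-Serra \cite{CCS}. The closest earlier argument is that of Figalli-Serra \cite{FiS}, who play such an estimate against the energy to classify stable solutions of one equation in $\R^3$ when $s=1/2$. On balls, that scheme loses a power of $R$ when $s>1/2$; see Gui-Li \cite{GL}. What seems to be new here is the removal of this loss by means of long boxes, the identity \eqref{key} and the iteration $R\mapsto R^p$.

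\section{Preliminary results}

This section contains only standard material. Throughout, constants $C$ may depend on the solution or extension at hand, on $H$ and on the orders, but not on the scales $R,L$ or on the height $y$.

\begin{lemma}
An increasing $s$-extension satisfies $\div(y^a\nabla\phi)=0$ and
\begin{equation}\label{bounds}
\phi+|\psi|\le\frac C{1+y},\qquad|\nabla\phi|\le\frac{C\phi}y,\qquad\int_{\R}\phi\,dx_3\le C\qquad\text{for } y>0 .
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} The kernel satisfies $\div(y^a\nabla P_s)=0$ and $|\nabla P_s|\le CP_s/y$. Since $\phi=P_s*\partial_3u$ and $\partial_3u>0$, this gives the equation and the second bound. The first bound follows from $\nabla_xv=P_s*\nabla_x u=(\nabla_xP_s)*u$. The integral in the third is at most $2\|u\|_\infty$. \hfill$\Box$

\medskip
We quote two facts of linear regularity theory, for $1/2\le s<1$.
\begin{enumerate}
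\item[(a)] Let $w$ be a bounded weak solution of $\div(y^{1-2s}\nabla w)=0$ in $\R^{n+1}_+$ with $-y^{1-2s}\partial_yw=d_sg$ on the boundary, where $g\in L^\infty(\R^n)$. Then $w$ is continuous up to the boundary, and its trace $w_0$ satisfies $w=P_s*w_0$ and $(-\Delta)^sw_0=g$. See \cite{cafS} and \cite[Section 3]{CS1}.
\item[(b)] If $w_0$ and $g=(-\Delta)^sw_0$ are bounded, then $w_0\in C^{0,1/2}(\R^n)$. If moreover $g\in C^{0,1/2}(\R^n)$, then $w_0\in C^{1,\beta}(\R^n)$ for some $\beta>0$. These H\"older bounds are global. See \cite[Propositions 2.8 and 2.9]{Sil}.
\end{enumerate}

Let $\mathbf v$ be as in Theorem \ref{thsym}, with $n=3$. Changing the sign of some components, and of the corresponding variables of $H$, we may assume that $\partial_3u_i>0$ for all $i$; this preserves \eqref{mono}. By (a) and the first part of (b), all the $u_i$, and hence all the $H_i(\mathbf u)$, belong to $C^{0,1/2}(\R^3)$. By the second part of (b), each $v_i$ is then an increasing $s_i$-extension. Let $\phi_i,\psi_i,\sigma_i$ be the functions attached to it in Notation \ref{not}.

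\begin{lemma}\label{lemcac}
For every $\eta\in C^1_c(\overline{\R^4_+})$,
\begin{equation}\label{cac}
\sum_i\int_{\R^4_+}y^{a_i}\phi_i^2|\nabla\sigma_i|^2\eta^2\le C\sum_i\int_{\R^4_+}y^{a_i}\psi_i^2|\nabla\eta|^2,
\end{equation}
where $C$ depends only on the orders.
\end{lemma}

\noindent\textbf{Proof:} The difference quotients of $v_i$ in $x$ are uniformly bounded and have uniformly bounded Neumann data, so they are bounded in $H^1_{loc}(\overline{\R^4_+},y^{a_i})$. Passing to the limit, we see that both $(w_i)=(\phi_i)$ and $(w_i)=(\psi_i)$ lie in these spaces and satisfy
$$\frac1{d_{s_i}}\int_{\R^4_+}y^{a_i}\nabla w_i\cdot\nabla\zeta=\sum_j\int_{\{y=0\}}H_{ij}(\mathbf u)\,w_j\,\zeta$$
for all $\zeta\in H^1(\R^4_+,y^{a_i})$ with bounded support. Test the equation of $\psi_i$ with $\phi_i\sigma_i\eta^2$, and that of $\phi_i$ with $\psi_i\sigma_i\eta^2$. This is allowed because $\phi_i$ is continuous and positive in $\overline{\R^4_+}$. Subtracting, summing over $i$ and using $H_{ij}=H_{ji}$, we get
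$$\sum_i\frac1{d_{s_i}}\int_{\R^4_+}y^{a_i}\phi_i^2\nabla\sigma_i\cdot\nabla(\sigma_i\eta^2)
=-\sum_{i<j}\int_{\{y=0\}}H_{ij}(\mathbf u)\phi_i\phi_j(\sigma_i-\sigma_j)^2\eta^2\le0 .$$
Expanding $\nabla(\sigma_i\eta^2)$ and applying the Cauchy-Schwarz inequality gives \eqref{cac}. \hfill$\Box$

\section{Energy estimates and symmetry of solutions}

Fix $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\subsection{Estimates on long boxes}
Let $v$, $R$ and $L$ be as in Theorem \ref{threv}. Note that $L\ge R$. Put
$$T=(-2R,2R)^2\times(-2L,2L),\qquad\xi(x)=\chi(x_1/R)\,\chi(x_2/R)\,\chi(x_3/L),\qquad q=Q_v(4L).$$
We may assume that $q<\infty$. Both integrations by parts below take place at positive height, where $v$ is smooth.

\begin{lemma}\label{lembv}
For every $0<t<R$,
$$\int_T|\psi(x,t)|\,dx\le CRL\left(1+\sqrt{q/\log R}\right).$$
\end{lemma}

\noindent\textbf{Proof:} Let $\Omega=2T\times(0,2R)\subset K_{4L}$. For $y\ge t$ define
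$$g=y^{2s}-t^{2s},\qquad\theta=\xi(x/2)\,\chi(y/R),\qquad Z=y^a\big(\phi\nabla(g\theta)-g\theta\nabla\phi\big).$$
The field $Z$ vanishes outside $\Omega$. Since $y^ag'=2s$ and $\div(y^a\nabla\phi)=0$,
$$\div Z=\phi\left(4s\,\partial_y\theta+y^ag\Big(\Delta\theta+\frac ay\,\partial_y\theta\Big)\right),\qquad Z=2s\,\theta\phi\,e_y\ \ \text{on}\ \ \{y=t\}.$$
In $\Omega\cap\{y\ge t\}$ we have $0\le y^ag\le y\le2R$, $|\nabla\theta|\le C/R$ and $|\Delta\theta|\le C/R^2$. Also $|\partial_y\theta|\le Cy/R^2$, because $\partial_y\theta=0$ for $y<R$. Together with $y|\nabla\phi|\le C\phi$, these bounds give
$$|Z|\le C\phi,\qquad|\div Z|\le Cy\phi/R^2 .$$
Apply the divergence theorem in $\{y>t\}$ to the Lipschitz field $|\sigma|Z$. As $\theta(\cdot,t)=1$ on $T$,
$$2s\int_T|\psi(x,t)|\,dx\le-\int_{\{y>t\}}\div(|\sigma|Z)\le\frac C{R^2}\int_\Omega y|\psi|+C\int_\Omega\phi|\nabla\sigma| .$$
The first term on the right is at most $C|\Omega|/R^2\le CRL$, by \eqref{bounds}. The second is at most
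$$C\Big(q\int_\Omega y^{-a}\Big)^{1/2}\le C\big(qR^{2+2s}L\big)^{1/2}\le CRL\sqrt{q/\log R},$$
since $R^{2s}\le L/\log R$. \hfill$\Box$

\medskip
It remains to pass from the long box $T$ to its central cube.

\medskip
\noindent\textbf{Proof of Theorem \ref{threv}:} Since $\partial_3\psi=\partial_1\phi$ and $\phi^2\partial_1\sigma=\phi\,\partial_1\psi-\psi\,\partial_1\phi$, we have
\begin{equation}\label{key}
\partial_3(\psi^2)=\partial_1(\phi\psi)-\phi^2\partial_1\sigma .
\end{equation}
Let $\zeta(x)=\xi(x)\max\{-R,\min\{x_3,R\}\}$. This Lipschitz function is supported in $T$ and satisfies
$$|\zeta|\le R,\qquad|\partial_1\zeta|\le C,\qquad\partial_3\zeta\ge-CR/L,\qquad\partial_3\zeta=1\ \ \text{in}\ \ (-R,R)^3 .$$
Fix $y\in(0,R)$. Testing \eqref{key} with $\zeta$ gives $\int\psi^2\partial_3\zeta\,dx=\int(\phi\psi\,\partial_1\zeta+\zeta\phi^2\partial_1\sigma)\,dx$. Hence
\begin{align*}
\int_{(-R,R)^3}\psi^2\,dx&\le C\int_T|\psi|\Big(\frac RL|\psi|+\phi\Big)dx+R\int_T\phi^2|\nabla\sigma|\,dx\\
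&\le\frac{CR^2}{1+y}\left(1+\sqrt{q/\log R}\right)+R\int_T\phi^2|\nabla\sigma|\,dx .
\end{align*}
In the second line we used Lemma \ref{lembv} and the bounds $|\psi|\le C/(1+y)$ and $\int_T\phi\,dx\le CR^2$ from \eqref{bounds}. Observe that the last of these does not depend on $L$.

Now multiply by $y^a$ and integrate over $y\in(0,R)$. Since $-1<a\le0$,
$$\int_0^R\frac{y^a}{1+y}\,dy\le C\log R,\qquad\text{and so}\qquad\int_{T\times(0,R)}y^a\phi^2\le CR^2\log R$$
by \eqref{bounds}. Applying the Cauchy-Schwarz inequality to the term containing $\nabla\sigma$, we obtain
$$D_v(R)\le CR^2\log R\left(1+\sqrt{q/\log R}\right)+CR\,\big(qR^2\log R\big)^{1/2},$$
which is \eqref{rev}. \hfill$\Box$

\subsection{One-dimensional symmetry}\mbox{}

\medskip
\noindent\textbf{Proof of Theorem \ref{thsym}:} Let $n=3$ and normalize $\mathbf v$ as in Section 2. Set
$$D=\sum_iD_{v_i},\qquad Q=\sum_iQ_{v_i},\qquad N(R)=1+\frac{D(R)}{R^2\log R}.$$
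By \eqref{bounds} we have $D(R)\le CR^3$, so $N(R)\le CR$ for $R\ge3$. The function $\eta_R=\chi(y/R)\prod_{l=1}^3\chi(x_l/R)$ equals $1$ in $K_R$, vanishes in $\R^4_+\setminus K_{2R}$ and satisfies $|\nabla\eta_R|\le C/R$. Thus \eqref{cac} gives $Q(R)\le CR^{-2}D(2R)$.

Fix $p$ with $2s^*<p<2$, and $R_0\ge3$ such that $L:=R^p/8\ge R^{2s^*}\log R$ for all $R\ge R_0$. For such $R$,
$$Q(4L)\le CR^{-2p}D(R^p)\le CN(R^p)\log R .$$
Applying Theorem \ref{threv} to each $v_i$, we find $C_0\ge1$ such that
$$N(R)\le C_0\,N(R^p)^{1/2}\qquad\text{for all } R\ge R_0 .$$
After $k$ iterations,
$$N(R)\le C_0^2\,N\big(R^{p^k}\big)^{2^{-k}}\le C_0^2\,C^{2^{-k}}R^{(p/2)^k}.$$
As $p<2$, the right-hand side tends to $C_0^2$ when $k\to\infty$. Therefore
\begin{equation}\label{energy}
D(R)\le C_0^2R^2\log R\qquad\text{for all } R\ge R_0 .
\end{equation}

Next take integers $M>j$ with $2^j\ge R_0$, and use in \eqref{cac} the function
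$$\eta=\frac1S\sum_{k=j}^M\frac{\eta_{2^k}}k,\qquad\text{where}\ \ S=\sum_{k=j}^M\frac1k .$$
It equals $1$ in $K_{2^j}$, and the gradients $\nabla\eta_{2^k}$ have disjoint supports. By \eqref{energy},
$$Q(2^j)\le\frac C{S^2}\sum_{k=j}^M\frac{D(2^{k+1})}{k^2\,4^k}\le\frac CS\longrightarrow0\qquad\text{as } M\to\infty .$$
Since $j$ can be arbitrarily large, each $\sigma_i$ is a constant $b_i$, that is, $\partial_1v_i=b_i\,\partial_3v_i$. Exchanging $x_1$ and $x_2$ gives $\partial_2v_i=c_i\,\partial_3v_i$ for some constant $c_i$. So $v_i$ depends only on $y$ and $\Gamma_i\cdot x$, where $\Gamma_i$ is the unit vector in the direction of $(b_i,c_i,1)$.

For $n=2$, apply this result to $\mathbf v(x_2,x_3,y)$, regarded as a solution in $\R^4_+$; in that case $b_i=0$. For $n=1$ there is nothing to prove. \hfill$\Box$

\end{document}
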